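\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\epsilon}{\varepsilon}

\title[A complete classification of zero-temperature measures]{A complete classification of the zero-temperature measures of locally constant potentials}
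\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which invariant measures on a transitive subshift of finite type are zero-temperature limits of locally constant potentials. The ergodic components of such a limit are known to be Parry measures of disjoint subshifts with a common entropy $h$. We prove that $n$ such measures can be combined with given coefficients if and only if the coefficients are the coordinatewise products of the left and right Perron vectors of a positive $n\times n$ matrix over $\bQ(\exp(ph))$, where $p$ is the period of the shift. We also show that the limit is constant on the cones of an explicit hyperplane arrangement, with a uniform rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $f:X\to X$ be a transitive subshift of finite type and let $\phi:X\to\bR$ be locally constant. For each inverse temperature $t>0$, exactly one invariant probability measure $\mu_{t\phi}$ maximizes $h_\mu(f)+t\int\phi\,d\mu$. As $t\to\infty$, these measures converge in the weak* topology to the \emph{zero-temperature measure} $\mu_{\infty,\phi}$. We study three questions about this limit.

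\begin{question}[Realization]
Which invariant measures are equal to $\mu_{\infty,\phi}$ for some locally constant $\phi$?
\end{question}

\begin{question}[Selection]
If the maximizing measures of $\phi$ are prescribed, which of them can be selected in the limit?
\end{question}

\begin{question}[Phase diagram]
How does $\mu_{\infty,\phi}$ vary when $\phi$ ranges over the potentials that depend on $k$ coordinates?
\end{question}

Nekhoroshev \cite{N} showed that the limit is generically carried by a periodic orbit. Its existence for every locally constant $\phi$ is due to Br\'emont \cite{Br}, who also proved that only finitely many limits occur for each $k$. Leplaideur \cite{Le} found a dynamical proof of convergence. Chazottes, Gambaudo and Ugalde \cite{CGU} studied the limit by renormalization, including the exponential speed of convergence for a fixed potential. Garibaldi and Thieullen \cite{GT} computed it by Puiseux expansions for graphs with few vertices. The last two papers contain examples in which the ergodic decomposition of $\mu_{\infty,\phi}$ has irrational coefficients. The problem of describing the possible limits is discussed in Jenkinson's survey \cite[Section 4]{Je}. For Lipschitz potentials the limit need not exist \cite{CH,CR}.

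Our starting point is the classification of Wolf and Yang \cite[Theorem A]{WY}. They divide the potentials depending on $k$ coordinates into finitely many convex cones. To each cone they attach finitely many ergodic measures of equal entropy, and they show that the zero-temperature measures in the cone are convex combinations of these. When there are several such measures, their theorem says that the coefficients take finitely many values. It does not say what the values are, or on which parts of the cone they are taken. Recently, Jenkinson and Pollicott \cite{JP} proved that $\mu_{\infty,\phi}$ gives algebraic mass to every cylinder. For cylinders of length at most $k$, they bound the degree by the number of cylinders of length $k-1$.

One might guess that algebraicity is the only restriction on the coefficients once $k$ is allowed to grow. This is false. The goal of this paper is to find the exact restriction, which answers Questions 1 and 2, and to give an explicit polyhedral answer to Question 3.

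\subsection{Statement of the Results}
The \emph{Mather set} $X_\phi$ is the union of the supports of the invariant measures that maximize $\int\phi\,d\mu$. It is a \emph{non-wandering subshift of finite type}, by which we mean a nonempty finite disjoint union of transitive subshifts of finite type. Periodic orbits count as transitive subshifts. The \emph{period} of $f$ is the greatest common divisor of the periods of its periodic points.

\begin{definition}\label{defW}
Let $K\subset\bR$ be a number field. We denote by $W_n(K)$ the set of probability vectors
\[
(\xi_1\eta_1,\dots,\xi_n\eta_n),
\]
where $\xi$ and $\eta$ are left and right Perron vectors, normalized by $\sum_j\xi_j\eta_j=1$, of an $n\times n$ matrix whose entries are positive and belong to $K$.
\end{definition}

Our main result is the following.

\begin{thmA}
Let $f:X\to X$ be a transitive subshift of finite type with period $p$. Let $Y\subset X$ be a non-wandering subshift of finite type, let $\mu_1,\dots,\mu_m$ be the ergodic measures of maximal entropy of $f|_Y$, and put
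\[
K=\bQ\big(\exp(p\,\htop(f|_Y))\big).
\]
For an invariant probability measure $\mu$ the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\mu=\mu_{\infty,\phi}$ for some locally constant $\phi$ with $X_\phi=Y$;
\item[\rm (b)] $\mu=\mu_{\infty,\phi}$ for some indicator function $\phi$ of a clopen set with $X_\phi=Y$;
\item[\rm (c)] $\mu=\sum_{j\in S}\alpha_j\mu_j$, where $S\subset\{1,\dots,m\}$ is nonempty and $(\alpha_j)_{j\in S}\in W_{|S|}(K)$.
\end{enumerate}
\end{thmA}

Letting $Y$ vary, we obtain the full list of zero-temperature measures of locally constant potentials. The admissible coefficients depend only on the number of components that carry mass and on the field $K$. In particular, further components of the Mather set that receive no mass do not make new coefficients available.

\begin{corollary}\label{cor}
Let $n\ge2$, and let $\mu_1,\dots,\mu_n$ be the measures of maximal entropy of pairwise disjoint transitive subshifts of finite type in $X$ with the same entropy $h$. Put $K=\bQ(\exp(ph))$. Call a positive probability vector $\alpha$ \emph{attained} if $\sum_j\alpha_j\mu_j$ is the zero-temperature measure of a locally constant function. Then the attained vectors are exactly those in $W_n(K)$. Moreover:
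\begin{enumerate}
\item[\rm (a)] Every positive probability vector in $K^n$ is attained. Every attained vector satisfies $[K(\alpha_1,\dots,\alpha_n):K]\le n$.
\item[\rm (b)] A number $\beta\in(0,1)$ is a coordinate of an attained vector if and only if either $[K(\beta):K]<n$, or $[K(\beta):K]=n$ and $\Tr_{K(\beta)/K}\beta=1$.
\item[\rm (c)] For $n=2$, the vector $(\beta,1-\beta)$ is attained if and only if $\beta(1-\beta)\in K$.
\end{enumerate}
\end{corollary}

For example, if $x$ and $y$ are distinct fixed points, then $\beta\delta_x+(1-\beta)\delta_y$ is a zero-temperature measure precisely when $\beta(1-\beta)$ is rational. No locally constant potential, of any range, produces $\beta=1/\sqrt2$. In contrast with the bound in \cite{JP}, the degree bound in (a) does not depend on the range of the potential, and by (b) it is sharp.

We turn to Question 3. Let $LC_k(X,\bR)$ be the space of functions that are constant on cylinders of length $k$. We take $k\geq2$, which loses nothing since $LC_1\subset LC_2$, and we let $N$ be the number of cylinders of length $k-1$. For a finite list $\bx$ of periodic orbits, with repetitions allowed, let $|\bx|$ be the sum of their periods and let $S_\bx\phi$ be the sum of $\phi$ over all their points. Consider the finite set of linear forms on $LC_k(X,\bR)$
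\[
\cL_k=\{S_\bx-S_\by:\ |\bx|=|\by|\le N^2\}.
\]
A \emph{cell} is a maximal set on which every form in $\cL_k$ has constant sign $+$, $0$ or $-$. The cells are relatively open rational polyhedral cones, and they form a finite partition of $LC_k(X,\bR)$. We write
\[
\Delta(\phi)=\min\{|\Lambda(\phi)|:\ \Lambda\in\cL_k,\ \Lambda(\phi)\ne0\},\qquad \min\emptyset=\infty .
\]

\begin{thmB}
Let $f:X\to X$ be a transitive subshift of finite type and let $k\ge2$.
\begin{enumerate}
\item[\rm (a)] The maps $\phi\mapsto X_\phi$ and $\phi\mapsto\mu_{\infty,\phi}$ are constant on every cell.
\item[\rm (b)] There is a constant $C$, depending only on $X$ and $k$, such that
\[
|\mu_{t\phi}(\cC)-\mu_{\infty,\phi}(\cC)|\le C\exp\big(-t\Delta(\phi)/N\big)
\]
for all $\phi\in LC_k(X,\bR)$, all $t>0$ and all cylinders $\cC$ of length $k$.
\end{enumerate}
\end{thmB}

Thus the cells subdivide the cones of \cite{WY} into pieces on which the measure itself is constant. In general the bound $N^2$ has the right order of magnitude and the exponent $1/N$ cannot be improved, see Appendix B. We do not obtain a closed formula for the set of limits with $k$ fixed, or for its cardinality.

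Several of our tools have precedents. The proof of Theorem B extracts the leading term of an algebraic relation satisfied by the mass of a cylinder. Jenkinson and Pollicott \cite{JP} use this argument along a single ray $t\mapsto t\phi$. We need a relation with controlled exponents that is valid on a whole cell. Puiseux expansions of Perron vectors appear in \cite{GT}, and related asymptotics in \cite{ABG}. The passage to a matrix indexed by the components of the Mather set is in the spirit of \cite{CGU,LM}. Building positive matrices from a dominant element of a number field is an idea familiar from the work of Handelman \cite{Ha} and Lind \cite{Li}. The new ingredients in Theorem A are an orthogonality relation between Galois conjugates that survives the limit $t\to\infty$, and a construction showing that this relation is the only obstruction.

Section 2 collects background material. Section 3 proves Theorem B. Section 4 describes the sets $W_n(K)$ in terms of Galois conjugation, and Section 5 proves Theorem A and Corollary \ref{cor}. Appendices A and B contain examples for the two theorems.

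\section{Preliminaries}

\subsection{Shift maps and graphs}
Let $G=(V,E)$ be a finite strongly connected directed graph, possibly with loops and multiple edges. A path $w$ is a sequence of consecutive edges. We write $|w|$ for its length, $w^-$ for its initial vertex and $w^+$ for its terminal vertex. The one-sided edge shift $X_G$ is the set of infinite paths. We denote by $[w]$ the set of infinite paths that begin with $w$, and by $[a]$ the set of those that start at the vertex $a$.

Let $X$ be a transitive subshift of finite type given by a transition matrix, and let $k\ge2$. Taking the words of length $k-1$ as vertices and the words of length $k$ as edges, we identify $X$ with an edge shift $X_G$ such that $|V|=N$ and $LC_k(X,\bR)=\bR^E$. If $Y\subset X$ is a non-wandering subshift of finite type and $k$ is large, then $Y=X_H$ for a subgraph $H$ that is a vertex-disjoint union of strongly connected graphs. See \cite{LMa} for these facts.

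\subsection{Equilibrium states and zero-temperature measures}\label{seceq}
For $\phi\in\bR^E$ let $A$ be the $V\times V$ matrix whose entry $A_{ab}$ is the sum of $\exp\phi(e)$ over the edges $e$ from $a$ to $b$. Its spectral radius $\lambda$ is a simple eigenvalue. It has a positive left eigenvector $u$, written as a row, and a positive right eigenvector $v$, written as a column. With the normalization $uv=1$, the equilibrium state is the Markov measure given by
\begin{equation}\label{gibbs}
\mu_\phi[a]=u_av_a,\qquad
\mu_\phi[w]=\lambda^{-r}u_{w^-}v_{w^+}\prod_{i=1}^r\exp\phi(e_i)\quad(w=e_1\cdots e_r).
\end{equation}
For $\phi=0$ this is the Parry measure, the unique measure of maximal entropy.

We use two standard facts, see \cite[Sections 2 and 3.2]{CGU} and \cite[Theorem 4.1]{Je}. First, $X_\phi$ is the edge shift of the union of the simple cycles on which the mean of $\phi$ is largest. Second, every accumulation point of $\mu_{t\phi}$ as $t\to\infty$ is a measure of maximal entropy of $f|_{X_\phi}$. It is therefore a convex combination of the Parry measures of the components of $X_\phi$ with the largest entropy.

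\subsection{Notation from number theory}
Let $K\subset F\subset\bR$ be number fields. A $K$-embedding of $F$ is a field homomorphism $F\to\bC$ that fixes $K$ pointwise. We call it \emph{nontrivial} if it is not the inclusion. There are $[F:K]$ $K$-embeddings, they are linearly independent over $\bC$, and their sum is the trace $\Tr_{F/K}$. Embeddings act on vectors entry by entry. Since $F$ is dense in $F\otimes_\bQ\bR$, there are elements $\theta\in F$ arbitrarily close to $1$ whose images under all nontrivial $\bQ$-embeddings are arbitrarily close to $0$.

\section{The partition into cells}

In this section we prove Theorem B. We use the graph $G$ with $N$ vertices from Section 2.1. Fix a cell $\cU$ and an edge $e$. Let $T$ be the linear span of $\cU$, and put $y(\phi)=\mu_\phi[e]$. The function $y$ is continuous.

\begin{lemma}\label{lemrel}
There are an integer $r\geq 0$, nonzero polynomials $q_0,\dots,q_r$ of degree at most $N$ with integer coefficients, and lists of periodic orbits with $|\bx_0|=\dots=|\bx_r|\le N^2$, such that the forms $S_{\bx_i}$ are pairwise distinct on $T$ and
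\begin{equation}\label{rel}
\sum_{i=0}^r q_i(y(\phi))\exp(S_{\bx_i}\phi)=0\qquad\text{for all }\phi\in T.
\end{equation}
\end{lemma}

\begin{proof}
Introduce the variables $z_{e'}=\exp\phi(e')$ for $e'\in E$, and write $z^\bx=\exp(S_\bx\phi)$. The characteristic polynomial of $A$ is
\[
\chi(z,\lambda)=\sum_{\mathbf c}\pm z^{\mathbf c}\lambda^{N-|\mathbf c|},
\]
where $\mathbf c$ runs over the families of vertex-disjoint simple cycles. Put $P=\lambda\,\partial\chi/\partial\lambda$ and $Q=-z_e\,\partial\chi/\partial z_e$. Let $\lambda_1,\dots,\lambda_N$ be the roots of $\chi(z,\cdot)$, with $\lambda_1$ the Perron root. It is simple, so $P(z,\lambda_1)\neq0$ and $\partial\lambda_1/\partial z_e=u_{e^-}v_{e^+}$. By \eqref{gibbs} and implicit differentiation,
\begin{equation}\label{PQ}
y(\phi)=\frac{z_e}{\lambda_1}\frac{\partial\lambda_1}{\partial z_e}=\frac{Q(z,\lambda_1)}{P(z,\lambda_1)}.
\end{equation}

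Consider the $N$ polynomials $Z\,P(z,\lambda_i)-Q(z,\lambda_i)$ in a new variable $Z$. Let $j$ be the largest number of them that are nonzero, the maximum being taken over $\phi\in T$. Then $1\le j\le N$. Let $R(z,Z)$ be the $j$-th elementary symmetric function of these $N$ polynomials. For each $\phi\in T$, the polynomial $R(z,\cdot)$ is either zero or the product of all the nonzero ones, and the second case occurs for some $\phi\in T$. The polynomial with $i=1$ is always nonzero. Hence \eqref{PQ} gives $R(z,y(\phi))=0$ for all $\phi\in T$.

By the theorem on symmetric functions, $R$ is an integer polynomial in $Z$ and in the coefficients of $\chi$, $P$ and $Q$, regarded as polynomials in $\lambda$. So $R$ is an integer combination of monomials $Z^dz^\bx$, where $d\le j$ and $\bx$ is a list of cycles. Multiplying $z$ by a constant $c$ multiplies the roots $\lambda_i$ by $c$, and hence multiplies $R$ by $c^{jN}$. Thus only lists with $|\bx|=jN\le N^2$ are needed. Collect the terms whose forms $S_\bx$ agree on $T$, and discard the groups with zero sum. At least one group remains, because $R$ does not vanish identically on $T$. This gives \eqref{rel}.
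\end{proof}

\begin{proof}[The proof of Theorem B]
In \eqref{rel}, the difference of two of the forms $S_{\bx_i}$ belongs to $\cL_k$ and is not identically zero on $T$. It therefore has a constant nonzero sign on $\cU$. After renumbering, we have $S_{\bx_0}\phi-S_{\bx_i}\phi\ge\Delta(\phi)$ for all $i\ge1$ and $\phi\in\cU$. Since $0\le y\le1$, there is $C_1\ge1$ with
\[
|q_0(y(\phi))|\le C_1\exp(-\Delta(\phi))\qquad(\phi\in\cU).
\]
As $\Delta(t\phi)=t\Delta(\phi)$, the right-hand side can be made arbitrarily small, so $q_0$ is not constant. Its degree is at most $N$ and its leading coefficient is a nonzero integer. Hence, whenever $\Delta(\phi)\ge\log C_1$, some complex root of $q_0$ is within distance $(C_1\exp(-\Delta(\phi)))^{1/N}$ of $y(\phi)$.

Choose $\Delta_0\geq\log C_1$ so large that for $\Delta(\phi)\geq\Delta_0$ this distance is less than half the distance between any two distinct roots of $q_0$. On $\cU$, the function $\Delta$ is a minimum of linear forms, or is identically infinite. So the set $\{\phi\in\cU:\Delta(\phi)\ge\Delta_0\}$ is convex. By continuity of $y$, the nearby root is the same number $y_*$ throughout this set. Enlarging the constant to cover the range $\Delta(\phi)<\Delta_0$, we obtain
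\begin{equation}\label{unif}
|\mu_\phi[e]-y_*|\le C\exp(-\Delta(\phi)/N)\qquad\text{for all }\phi\in\cU.
\end{equation}
There are finitely many cells and edges, so one constant $C$ works for all of them.

Applying \eqref{unif} to $t\phi$, we see that the mass of each edge, and hence of each vertex, has a limit that depends only on $\cU$. Now let $w=e_1\cdots e_r$ be a path. If $\mu_{t\phi}[e_i]\to0$ for some $i$, then $\mu_{t\phi}[w]\to0$. Otherwise we can pass to the limit in
\[
\mu_{t\phi}[w]=\mu_{t\phi}[e_1]\prod_{i=2}^r\frac{\mu_{t\phi}[e_i]}{\mu_{t\phi}[e_i^-]}.
\]
So $\mu_{\infty,\phi}$ exists and depends only on $\cU$, and \eqref{unif} gives (b).

Finally, the means of $\phi$ on two simple cycles $\mathbf c$ and $\mathbf c'$ are compared by the form $|\mathbf c'|S_{\mathbf c}-|\mathbf c|S_{\mathbf c'}\in\cL_k$. Hence $X_\phi$ is constant on $\cU$ as well.
\end{proof}

\section{Perron vectors and Galois conjugation}

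We now remove the matrix from Definition \ref{defW}. Let $K\subset F\subset\bR$ be number fields.

\begin{definition}
A row $\xi\in F^n$ and a column $\eta\in F^n$ form a \emph{dual pair for $F/K$} if $\xi\eta=1$ and $\xi\,\sigma(\eta)=0$ for every nontrivial $K$-embedding $\sigma$ of $F$. The pair is \emph{positive} if all entries of $\xi$ and $\eta$ are positive.
\end{definition}

For a dual pair and any two $K$-embeddings we have
\begin{equation}\label{orth}
\sigma(\xi)\,\sigma'(\eta)=\begin{cases}1&\text{if }\sigma=\sigma',\\0&\text{if }\sigma\ne\sigma'.\end{cases}
\end{equation}
To see this, extend $\sigma$ to an automorphism of $\overline\bQ$ and apply it to $\xi\,(\sigma^{-1}\sigma')(\eta)$.

\begin{lemma}\label{lemdual}
The following statements hold.
\begin{enumerate}
\item[\rm (a)] Let $B$ be an irreducible nonnegative matrix over $K$ with Perron root $\theta$. Then its Perron vectors can be chosen to form a positive dual pair for $K(\theta)/K$.
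\item[\rm (b)] Every positive dual pair for $F/K$ is a pair of Perron vectors of a positive matrix over $K$.
\item[\rm (c)] If $\xi,\eta\in F^n$ form a dual pair for $F/K$, then $[F:K]\le n$. If equality holds, then $\Tr_{F/K}(\xi_j\eta_j)=1$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\theta$ is simple, we can choose positive eigenvectors with entries in $K(\theta)$ and with $\xi\eta=1$. If $\sigma$ is a nontrivial $K$-embedding, then $\sigma(\eta)$ is a right eigenvector of $B$ for the eigenvalue $\sigma(\theta)\neq\theta$. Hence $\xi\,\sigma(\eta)=0$.

(b) For $\theta\in F$ consider the matrix
\[
B=\sum_\sigma\sigma(\theta)\,\sigma(\eta)\,\sigma(\xi),\qquad B_{ij}=\Tr_{F/K}(\theta\eta_i\xi_j)\in K,
\]
where the sum is over all $K$-embeddings. By \eqref{orth}, $B\eta=\theta\eta$ and $\xi B=\theta\xi$. Choose $\theta$ close to $1$ with all other $\sigma(\theta)$ close to $0$. Then $B$ is close to the positive matrix $\eta\xi$, so it is positive. Its positive eigenvectors $\xi$ and $\eta$ are its Perron vectors.

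(c) By \eqref{orth}, the vectors $\sigma(\eta)\in\bC^n$ are linearly independent, so there are at most $n$ of them. If there are $n$, they form a basis with dual basis $(\sigma(\xi))_\sigma$. Then $\sum_\sigma\sigma(\eta)\sigma(\xi)$ is the identity matrix, and its diagonal entries are the stated traces.
\end{proof}

By (a) and (b), the set $W_n(K)$ consists of the vectors $(\xi_j\eta_j)_j$ that come from positive dual pairs for finite real extensions $F/K$.

\begin{proposition}\label{proparith}
Let $n\geq2$. The set $W_n(K)$ contains all positive probability vectors in $K^n$, and each of its elements generates a field of degree at most $n$ over $K$. A number $\beta\in(0,1)$ is a coordinate of an element of $W_n(K)$ if and only if either $[K(\beta):K]<n$, or $[K(\beta):K]=n$ and $\Tr_{K(\beta)/K}\beta=1$.
\end{proposition}

\begin{proof}
If $\alpha\in K^n$ is a positive probability vector, take $F=K$, $\xi=\alpha$ and $\eta=(1,\dots,1)^\top$. The degree bound and the necessity of the condition on $\beta$ follow from Lemma \ref{lemdual}(c).

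Suppose that $\beta$ satisfies the condition. Put $F=K(\beta)$ and $\Tr=\Tr_{F/K}$. The $K$-linear map $\gamma\mapsto\gamma-\beta\Tr\gamma$ of $F$ has rank at most $n-1$. This is clear if $[F:K]<n$, and in the other case the map annihilates $\beta$. Every $K$-linear functional on $F$ has the form $\gamma\mapsto\Tr(\eta_0\gamma)$. So there are $\xi_j,\eta_j\in F$, $2\le j\le n$, such that, with $\xi_1=\beta$ and $\eta_1=1$,
\[
\gamma=\sum_{j=1}^n\xi_j\Tr(\eta_j\gamma)=\sum_\sigma\big(\xi\,\sigma(\eta)\big)\sigma(\gamma)\qquad(\gamma\in F).
\]
By the linear independence of the embeddings, $(\xi,\eta)$ is a dual pair.

It remains to make the pair positive. Let $\xi'$ and $\eta'$ consist of the last $n-1$ coordinates. Then $\xi'\eta'=1-\beta>0$. The group $GL_{n-1}(\bR)$ acts transitively, by $(\xi',\eta')\mapsto(\xi'g^{-1},g\eta')$, on the pairs with a given nonzero product. Hence $\xi'g^{-1}$ and $g\eta'$ are positive for some real $g$, and by openness for some rational $g$. This substitution preserves duality and does not change $\xi_1\eta_1=\beta$.
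\end{proof}

\section{The proof of Theorem A}

The implication (b)$\Rightarrow$(a) is trivial. After a reduction to the mixing case, we prove (a)$\Rightarrow$(c) and (c)$\Rightarrow$(b).

\subsection{Reduction to period one}
Write $X=X_G$ and $Y=X_H$ as in Section 2.1. Let $V^0$ be one of the $p$ cyclic classes of vertices, and let $X^0$ be the clopen set of paths that start in $V^0$. Then $f^p|_{X^0}$ is the edge shift of the aperiodic graph whose vertex set is $V^0$ and whose edges are the paths of length $p$. Each component of $H$ meets $V^0$. It yields a strongly connected subgraph of the new graph, because paths between vertices of $V^0$ have length divisible by $p$. So $Y\cap X^0$ is a non-wandering subshift of finite type for $f^p$, and its components correspond to those of $Y$.

The map $\mu\mapsto p\,\mu|_{X^0}$ is an affine homeomorphism between the invariant probability measures of $f$ and those of $f^p|_{X^0}$. It multiplies entropy by $p$. If $\hat\phi$ is the restriction of $\sum_{i<p}\phi\circ f^i$ to $X^0$, it turns $p\int\phi\,d\mu$ into the integral of $\hat\phi$. It therefore matches the equilibrium states, maximizing measures and zero-temperature measures of $\phi$ with those of $\hat\phi$, and $X_{\hat\phi}=X_\phi\cap X^0$. If $\phi$ is the indicator function of a clopen subset of $X^0$, then $\hat\phi$ is the indicator function of the same set. Finally, the field $K$ is the same for both systems. So we may assume from now on that $p=1$.

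We fix the following notation. The components of $H$ are $H_j=(V_j,E_j)$, with adjacency matrices $A_j$. We put $\rho=\exp\htop(f|_Y)\geq1$, so that $K=\bQ(\rho)$. We number the components so that $A_j$ has spectral radius $\rho$ exactly when $j\le m$. For these $j$, the measure $\mu_j$ is the Parry measure of $X_{H_j}$. By Lemma \ref{lemdual}(a), we can choose Perron vectors $u^j,v^j$ of $A_j$ that form a positive dual pair for $K/\bQ$. When convenient, we extend them by zero outside $V_j$. For $S\subset\{1,\dots,m\}$ we write $V_S=\bigcup_{j\in S}V_j$.

\subsection{The restriction on the coefficients}

\begin{proof}[The proof of {\rm (a)$\Rightarrow$(c)}]
Choose $k\geq2$ with $\phi\in LC_k(X,\bR)$ and let $G$ be the corresponding graph. By Section \ref{seceq}, $Y=X_\phi$ is the edge shift of a subgraph $H$, and
\[
\mu=\mu_{\infty,\phi}=\sum_{j\in S}\alpha_j\mu_j
\]
for some nonempty $S\subset\{1,\dots,m\}$ and some $\alpha_j>0$. Every cell is a rational cone and so contains an integer point. By Theorem B we may therefore assume that $\phi\in\bZ^E$.

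Put $s=\exp(-t)$. The matrix $A(s)$ of $t\phi$ has entries in $\bZ[s,s^{-1}]$. Let $\bP=\bigcup_{d\geq1}\overline\bQ((s^{1/d}))$ be the field of Puiseux series with algebraic coefficients. By the Newton--Puiseux theorem, the eigenvalues of $A(s)$ are given for small $s>0$ by convergent series in $\bP$. Distinct series take distinct values for small $s$, and the Perron root is continuous. Hence the Perron root is given by a single series $\lambda\in\bP$. Normalizing a row and a column of the adjugate of $\lambda I-A(s)$, we obtain Perron vectors $u,v$ with entries in $\bQ(s,\lambda)$ and $uv=1$. Let $\bar\lambda$, $\bar u_a$, $\bar v_a$ be the leading coefficients of $\lambda$, $u_a$, $v_a$. They are positive real algebraic numbers.

By \eqref{gibbs}, the series $u_av_a$ converges to $\mu[a]$ as $s\to0$. So its order in $s$ is zero for $a\in V_S$ and positive for $a\notin V_S$. The same reasoning applies to edges. Thus, for $j\in S$,
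\[
\mu[a]=\bar u_a\bar v_a\quad(a\in V_j),\qquad \mu[e]=\bar u_{e^-}\bar v_{e^+}/\bar\lambda\quad(e\in E_j).
\]
For $a\in V_j$, the mass $\mu[a]$ is the sum of $\mu[e]$ over the edges of $H_j$ that leave $a$. It is also the sum over those that enter $a$. This says that the restrictions of $\bar v$ and $\bar u$ to $V_j$ are right and left eigenvectors of $A_j$ with eigenvalue $\bar\lambda$. They are positive, so $\bar\lambda=\rho$, and there are positive algebraic numbers $\xi_j,\eta_j$ with
\[
\bar u|_{V_j}=\xi_ju^j,\qquad \bar v|_{V_j}=\eta_jv^j,\qquad \alpha_j=\xi_j\eta_j\qquad(j\in S).
\]

Now let $\sigma$ be an automorphism of $\overline\bQ$. Acting on coefficients, it defines an automorphism of $\bP$ that fixes $\bQ(s)$ and preserves orders. If $\sigma(\lambda)=\lambda$, then $\sigma$ fixes $u$ and $v$, and hence fixes $\bar\lambda$, $\bar u$ and $\bar v$. If $\sigma(\lambda)\ne\lambda$, then $u$ and $\sigma(v)$ are left and right eigenvectors of $A(s)$ for different eigenvalues. Hence $\sum_a u_a\sigma(v_a)=0$. The series $u_a\sigma(v_a)$ has the same order as $u_av_a$, so taking constant terms gives
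\begin{equation}\label{key}
\sum_{a\in V_S}\bar u_a\,\sigma(\bar v_a)=0 .
\end{equation}

Let $F$ be the field generated over $K$ by all $\xi_j$ and $\eta_j$. Extend a nontrivial $K$-embedding of $F$ to an automorphism $\sigma$ of $\overline\bQ$. It fixes the vectors $u^j$ and $v^j$, but it does not fix all $\xi_j$ and $\eta_j$. So it does not fix both $\bar u$ and $\bar v$, and \eqref{key} holds. Since $u^jv^j=1$, equation \eqref{key} reads $\sum_{j\in S}\xi_j\sigma(\eta_j)=0$. Thus $(\xi,\eta)$ is a positive dual pair for $F/K$. By Lemma \ref{lemdual}(b), $(\alpha_j)_{j\in S}\in W_{|S|}(K)$.
\end{proof}

\begin{remark}
The derivation of \eqref{key} does not use $p=1$. It shows that the restrictions of $\bar u$ and $\bar v$ to $V_S$ form a dual pair over $\bQ$ for the field generated by $\bar\lambda$ and their entries. By Lemma \ref{lemdual}(c), this field has degree at most $N$. Hence the masses that $\mu_{\infty,\phi}$ gives to cylinders of all lengths lie in a single number field of degree at most $N$. This strengthens the corollary in \cite{JP}.
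\end{remark}

\subsection{A perturbation lemma}
The next lemma is a form of first-order perturbation theory for a semisimple eigenvalue, compare \cite[Chapter II]{Ka}. We include the short proof.

\begin{lemma}\label{lempert}
Let $M_0$ be a direct sum of irreducible nonnegative matrices, with spectral radius $\rho$. Let $\hat u^j,\hat v^j$, $1\le j\le m$, be the Perron vectors of the blocks with spectral radius $\rho$, extended by zero and normalized by $\hat u^j\hat v^j=1$. Let
\[
M_\epsilon=M_0+\epsilon\,(D+o(1))\qquad(\epsilon\to0^+)
\]
be nonnegative matrices. Suppose that $B_{ij}=\hat u^iD\hat v^j$ is positive for $(i,j)\in S\times S$ and zero otherwise, where $S\neq\emptyset$. Let $\xi,\eta$ be the Perron vectors of $(B_{ij})_{i,j\in S}$. Then nonnegative left and right eigenvectors of $M_\epsilon$ for its spectral radius converge in direction to $\sum_{j\in S}\xi_j\hat u^j$ and $\sum_{j\in S}\eta_j\hat v^j$, respectively.
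\end{lemma}

\begin{proof}
By transposition it suffices to treat right eigenvectors. Let $\lambda_\epsilon$ be the spectral radius of $M_\epsilon$ and let $v_\epsilon\geq0$ be an eigenvector with entry sum $1$. Consider a sequence $\epsilon\to0$ along which $v_\epsilon$ converges. The limit is a nonnegative eigenvector of $M_0$ for $\rho$. So it equals $\sum_{j\le m}c_j\hat v^j$ for a nonzero vector $c\geq0$. Multiplying the eigenvalue equation by $\hat u^i$ gives
\[
\frac{\lambda_\epsilon-\rho}{\epsilon}\,\hat u^iv_\epsilon=\hat u^iDv_\epsilon+o(1)\qquad(1\le i\le m).
\]
Choosing $i$ with $c_i>0$, we see that $(\lambda_\epsilon-\rho)/\epsilon$ has a limit $\vartheta$ along the sequence. It follows that $Bc=\vartheta c$.

Let $\theta>0$ be the Perron root of $(B_{ij})_{i,j\in S}$. Apply the preceding argument to the principal submatrix of $M_\epsilon$ formed by the blocks in $S$. There the matrix $B$ is positive, so the only possible value of $\vartheta$ is $\theta$. The submatrix therefore has spectral radius $\rho+\epsilon(\theta+o(1))$, and this is at most $\lambda_\epsilon$.

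For the full matrix we conclude that $\vartheta\ge\theta>0$. Now $Bc=\vartheta c$ forces $c$ to vanish outside $S$ and to be a multiple of $\eta$ on $S$. So all accumulation points of $v_\epsilon$ are equal to the asserted limit.
\end{proof}

\subsection{The construction of the potential}
We now show that transitions between the components of $Y$ can be given arbitrary positive integer multiplicities.

\begin{proposition}\label{propconstr}
Suppose that $G$ is aperiodic and $H\ne G$. Let $S\subset\{1,\dots,m\}$ be nonempty and let $C$ be a $V_S\times V_S$ matrix of positive integers. Let $\xi,\eta$ be the Perron vectors of $(u^iCv^j)_{i,j\in S}$, with $\xi\eta=1$. Then there is a locally constant $\phi:X\to\{0,-1\}$ with
\[
X_\phi=Y\qquad\text{and}\qquad\mu_{\infty,\phi}=\sum_{j\in S}\xi_j\eta_j\,\mu_j .
\]
\end{proposition}

\begin{proof}
Call an edge of $G$ a \emph{defect} if it is not in $H$. A path without defects lies in a single $H_j$. The \emph{core} of a path with defects is the subpath from its first defect to its last defect, both included.

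\smallskip
\noindent\emph{Step 1: Bridges.}
For $a,b\in V_S$, fix a path $\kappa_a$ that starts at $a$ and ends with a defect, and a path $\kappa'_b$ that starts with a defect and ends at $b$. Consider the paths $\kappa_a\gamma\kappa'_b$ of total length $\ell$. For fixed $a$ and $b$, different paths $\gamma$ give different cores. The graph $G$ is aperiodic and is not a single cycle, so the number of choices for $\gamma$ tends to infinity with $\ell$. Fix $\ell$ so large that this number exceeds the sum of the entries of $C$ for all $a$ and $b$. We can then select, one after another, $C_{ab}$ paths of length $\ell$ from $a$ to $b$ for each pair $(a,b)$, in such a way that all selected paths have different cores. We call them \emph{bridges}. The length of the core of a bridge $w$ is denoted by $r(w)$, so $1\le r(w)\le\ell$.

\smallskip
\noindent\emph{Step 2: The potential.}
Put $L=4\ell$. A \emph{window} is a path of length $L$. A window is \emph{free} if it has the form $\pi w\pi'$, where $w$ is a bridge, $\pi$ and $\pi'$ have no defects, and
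\[
\ell\le|\pi|<\ell+r(w).
\]
In this case $\ell<|\pi'|\le2\ell$. The core of a free window determines both the bridge and its position in the window. Give a window \emph{cost} $1$ if it contains a defect and is not free, and cost $0$ otherwise. Let $-\phi(x)$ be the cost of the first $L$ edges of $x$.

Let $\Gamma$ be the graph whose vertices are the paths of length $L-1$ in $G$ and whose edges are the windows. Then $X=X_\Gamma$, and $\phi$ is a function on the edges of $\Gamma$. Let $I_j$ be the set of vertices of $\Gamma$ that are paths in $H_j$. Let $I$ be the union of all the $I_j$, and let $O$ be the set of the remaining vertices. A window has no defect exactly when both of its endpoints are in $I$. Both endpoints of a free window are in $O$. If two free windows are consecutive edges of $\Gamma$, then the position of the first defect drops by one from the first window to the second. So there is no cycle of free windows. Consequently the cycles of cost zero are exactly the cycles in $I$, and $X_\phi=Y$.

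\smallskip
\noindent\emph{Step 3: The cheapest excursions.}
An \emph{excursion} is a path in $\Gamma$ with at least two edges, whose endpoints are in $I$ and whose other vertices are in $O$. As a path in $G$, it has the form $z=\pi c\pi'$, where $c$ is its core and $\pi,\pi'\in I$. It consists of $|z|-L+1=L-1+|c|$ windows, each of which contains a defect. We claim that its cost is at least $L-1$, with equality if and only if
\begin{equation}\label{cheap}
z=\pi_1w\pi_2,\quad\text{where $w$ is a bridge and $\pi_1,\pi_2$ have no defects.}
\end{equation}

The core of each free window in $z$ occupies an interval $J$ of positions in $c$. We call such intervals \emph{marked}. A marked interval has length at most $\ell$, it begins and ends with a defect, and there is no defect among the $\ell$ positions on either side of it. Suppose that two marked intervals $J$ and $J'$ overlap or are adjacent. Then the endpoints of $J'$ are defects within distance $\ell$ of $J$, so $J'\subset J$. By symmetry $J=J'$. Thus distinct marked intervals are disjoint and not adjacent.

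A marked interval $J$ determines a bridge $w$ with $r(w)=|J|$, together with the position of $w$ in $z$. So $J$ comes from at most $|J|$ free windows. Hence $z$ has at most $|c|$ free windows, and its cost is at least $L-1$. Equality forces $c$ to be a single marked interval, which gives \eqref{cheap}.

Conversely, write a bridge as $w=\kappa c\kappa'$, where $c$ is its core. The excursions \eqref{cheap} belonging to $w$ correspond bijectively to the pairs of paths $\pi_1,\pi_2$ in $H$ with
\[
\pi_1^+=w^-,\quad |\pi_1|=L-1-|\kappa|,\qquad \pi_2^-=w^+,\quad|\pi_2|=L-1-|\kappa'|.
\]
Both lengths are at least $3\ell$. So such an excursion contains all $r(w)=|c|$ free windows around $w$, and its cost is $L-1$. This proves the claim. Different bridges give different excursions, because their cores differ.

\smallskip
\noindent\emph{Step 4: The limit.}
Put $s=\exp(-t)$. With respect to the decomposition $I\cup O$, the matrix of $t\phi$ on $\Gamma$ is
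\[
A(s)=\begin{pmatrix}M_0&A_{IO}(s)\\A_{OI}(s)&A_{OO}(s)\end{pmatrix}.
\]
Here $M_0$ is the direct sum of the adjacency matrices of the higher block presentations of the graphs $H_j$. By Step 2, $A_{IO}(0)$ and $A_{OI}(0)$ vanish and $A_{OO}(0)$ is nilpotent. Hence the Perron root $\lambda(s)$ of $A(s)$ tends to $\rho$ as $s\to0$. The matrix
\[
\Psi(s,\lambda)=A_{IO}(s)\big(\lambda-A_{OO}(s)\big)^{-1}A_{OI}(s)
\]
is analytic near $(0,\rho)$. By the Neumann series, its $(\pi,\pi')$ entry is the sum of $s^{{\rm cost}(z)}\lambda^{L-|z|}$ over the excursions $z$ from $\pi$ to $\pi'$.

Eliminating the coordinates in $O$, we see that the restrictions to $I$ of the Perron vectors of $A(s)$ are left and right eigenvectors of the nonnegative matrix $M(s)=M_0+\Psi(s,\lambda(s))$. They are positive, so their eigenvalue $\lambda(s)$ is the spectral radius of $M(s)$. By Step 3,
\[
M(s)=M_0+s^{L-1}(D+o(1)),
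\]
where $D_{\pi\pi'}$ is the sum of $\rho^{L-|z|}$ over the excursions from $\pi$ to $\pi'$ of the form \eqref{cheap}.

For $j\le m$, normalized Perron vectors of the block of $M_0$ on $I_j$ are given by
\[
\hat u^j_\pi=\rho^{1-L}u^j_{\pi^-},\qquad\hat v^j_\pi=v^j_{\pi^+}\qquad(\pi\in I_j).
\]
We sum over the excursions \eqref{cheap}, first over $\pi_1$ and $\pi_2$ with $w$ fixed. Using $u^iA_i=\rho u^i$ and $A_jv^j=\rho v^j$, we obtain
\[
\hat u^iD\hat v^j=\rho\sum_{z}u^i_{z^-}\,\rho^{-|z|}\,v^j_{z^+}
=\rho^{1-\ell}\sum_{w\text{ bridge}}u^i_{w^-}v^j_{w^+}.
\]
This equals $\rho^{1-\ell}u^iCv^j>0$ for $i,j\in S$, and it is zero otherwise. So Lemma \ref{lempert} applies with $\epsilon=s^{L-1}$.

Write $[I_j]$ and $[I]$ for the unions of the corresponding vertex cylinders. By Lemma \ref{lempert} and \eqref{gibbs}, the ratio $\mu_{t\phi}[I_j]/\mu_{t\phi}[I]$ tends to $\xi_j\eta_j$ for $j\in S$ and to $0$ for all other $j$. By Section \ref{seceq}, $\mu_{\infty,\phi}=\sum_{j\le m}\alpha_j\mu_j$ for some probability vector $\alpha$. Then $\mu_{t\phi}[I_j]\to\alpha_j$ and $\mu_{t\phi}[I]\to1$. Hence $\alpha_j=\xi_j\eta_j$ for $j\in S$, and $\alpha_j=0$ otherwise.
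\end{proof}

\subsection{Completion of the proof}

\begin{proof}[The proof of {\rm (c)$\Rightarrow$(b)}]
If $Y=X$, then $m=1$ and we take $\phi=0$. So assume that $H\neq G$. By Lemma \ref{lemdual}(a), we have $\alpha_j=\xi_j\eta_j$ for a positive dual pair $(\xi,\eta)$ for some extension $F/K$. Define positive vectors indexed by $V_S$ by
\[
\tilde u=\sum_{j\in S}\xi_ju^j,\qquad\tilde v=\sum_{j\in S}\eta_jv^j.
\]
Then $\tilde u\tilde v=1$. For a nontrivial $\bQ$-embedding $\sigma$ of $F$ we have
\[
\tilde u\,\sigma(\tilde v)=\sum_{j\in S}\xi_j\,\sigma(\eta_j)\;u^j\sigma(v^j).
\]
If $\sigma$ is nontrivial on $K$, then $u^j\sigma(v^j)=0$ for each $j$. If $\sigma$ fixes $K$, then the sum equals $\xi\,\sigma(\eta)=0$. So $(\tilde u,\tilde v)$ is a positive dual pair for $F/\bQ$.

By Lemma \ref{lemdual}(b), after clearing denominators, there is a matrix $C$ of positive integers with $C\tilde v=\theta\tilde v$ and $\tilde uC=\theta\tilde u$ for some $\theta>0$. Then
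\[
\sum_{j\in S}(u^iCv^j)\,\eta_j=u^iC\tilde v=\theta\eta_i,\qquad
\sum_{i\in S}\xi_i\,(u^iCv^j)=\tilde uCv^j=\theta\xi_j .
\]
Thus $\xi$ and $\eta$ are the Perron vectors of $(u^iCv^j)_{i,j\in S}$. Proposition \ref{propconstr} gives a potential $\phi$ with values in $\{0,-1\}$, Mather set $Y$ and zero-temperature measure $\sum_{j\in S}\alpha_j\mu_j$. The indicator function $\phi+1$ has the same Mather set and the same equilibrium states. This completes the proof of Theorem A.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
If $\alpha\in W_n(K)$, apply Theorem A with $Y$ equal to the union of the given subshifts. Conversely, suppose that $\sum_j\alpha_j\mu_j=\mu_{\infty,\phi}$. Then $\htop(f|_{X_\phi})=h$. Theorem A with $Y=X_\phi$ and the uniqueness of the ergodic decomposition give $\alpha\in W_n(K)$. Parts (a) and (b) now follow from Proposition \ref{proparith}. For $n=2$, the condition in (b) says that $\beta$ lies in $K$ or is quadratic over $K$ with trace $1$. This is equivalent to $\beta-\beta^2\in K$, which gives (c).
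\end{proof}

\appendix
\section{Applications of Theorem A}

\begin{example}[Periodic orbits]
If the components are periodic orbits, then $K=\bQ$ for every $X$. Clearing denominators in Definition \ref{defW}, we see that the attained vectors are the vertex distributions of the Parry measures of directed multigraphs on $n$ vertices in which all transitions are allowed. By Corollary \ref{cor}(b), every algebraic number in $(0,1)$ is a coefficient as soon as $n$ exceeds its degree. The least number of periodic orbits needed is $2$ for $(5+\sqrt5)/10$, it is $3$ for $2^{-1/2}$, and it is $4$ for $2^{-1/3}$.
\end{example}

\begin{example}[The role of the entropy and of the period]
Let $\mu_1$ and $\mu_2$ be the Parry measures of two disjoint transitive subshifts of finite type with entropy $\log\sqrt2$. Each of them can be modelled on a cycle of length two in which one edge is doubled. If $X$ is mixing, then $K=\bQ(\sqrt2)$, and
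\[
2^{-1/2}\mu_1+(1-2^{-1/2})\mu_2
\]
is a zero-temperature measure. If $X$ has period $2$, then $K=\bQ$, and this measure is not the zero-temperature measure of any locally constant function.
\end{example}

\section{Examples related to Theorem B}

\begin{example}[The bound $N^2$]
Let $X$ be the full shift on $N\ge3$ symbols, let $k=2$, and put $r=\lfloor(N-1)/2\rfloor$. Take disjoint simple cycles $\mathbf c$ and $\mathbf c'$ of lengths $r$ and $r+1$. Consider potentials that are close to $0$ on these cycles and close to $-1$ on all other edges. Among them, $\mu_{\infty,\phi}$ jumps across the hyperplane $(r+1)S_{\mathbf c}=rS_{\mathbf c'}$. A form $S_\bx-S_\by$ that defines this hyperplane is a nonzero integer multiple of $(r+1)S_{\mathbf c}-rS_{\mathbf c'}$, so $|\bx|\ge r(r+1)$. Hence Theorem B(a) fails if $N^2$ is replaced by a number smaller than $r(r+1)\sim N^2/4$.
\end{example}

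\begin{example}[The exponent $1/N$]
Let $G$ be a cycle of length $N\geq2$ with a loop added at each vertex, and let $k=2$. Let $\phi=-1$ on one edge of the long cycle and $\phi=0$ elsewhere. Then $\Delta(\phi)=1$, and the Perron root for $t\phi$ is $\lambda=1+\exp(-t/N)$. The potential is cohomologous to a rotation-invariant one, so each vertex has mass $1/N$ and each loop has mass $1/(N\lambda)$. The distance of the latter from its limit is asymptotic to $\exp(-t/N)/N$.
\end{example}

\begin{example}[A wall that the cheapest transitions do not detect]
Let $\beta,\gamma>1$. Take two vertices $0$ and $1$, each with a loop on which $\phi=0$. Join them in both directions by edges on which $\phi=-\beta$. Using three new vertices, attach two cycles of length two at $0$, with $\phi$-sums $-1$ and $-\gamma$, and one at $1$, with $\phi$-sum $-1$. The Mather set consists of the two fixed points. Eliminating the new vertices as in Step 4 above leaves the matrix
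\[
\Big(1+\frac s\lambda\Big)\begin{pmatrix}1&0\\0&1\end{pmatrix}+\begin{pmatrix}s^\gamma/\lambda&s^\beta\\s^\beta&0\end{pmatrix},\qquad s=\exp(-t),
\]
where $\lambda\to1$. So the limiting mass of the fixed point at $0$ is
\[
1\ \text{ if }\gamma<\beta,\qquad\frac{5+\sqrt5}{10}\ \text{ if }\gamma=\beta,\qquad\frac12\ \text{ if }\gamma>\beta .
\]
The cheapest excursions from either fixed point to itself or to the other one do not involve $\gamma$. Thus the leading-order transition weights do not determine the limit in general. This is why Section 3 works with the full characteristic polynomial.
\end{example}

\end{document}
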